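\documentclass{article}
\usepackage[left=3cm,right=3cm,bottom=4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\mG}{\bar{\mathcal G}}
\newcommand{\E}{\mathbb E}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dlp}{d_{\mathrm{LP}}}
\newcommand{\sch}{\mathsf s}

\title{A Universal Linear Time Compression Algorithm for\\ Sparse Marked Graphs with Short Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delgosha and Anantharam gave a universal lossless code for sparse marked graphs that runs in time $n\,\mathrm{polylog}(n)$ and attains the marked BC entropy when the local weak limit is a tree satisfying certain finiteness conditions. We give a code that needs none of these conditions and, at each fixed accuracy, encodes and decodes in linear time. The code also exploits short cycles, for which the BC entropy is $-\infty$ and gives no compression rate. For every limit $\mu$ and every sequence with the matching edge density, its length is asymptotically at most $\cost(\mu)\,n\log n$, which is optimal for treeable limits. For bounded degree graphs that are locally quasi--trees, or whose short cycles form a subgraph of polynomial growth, it is optimal up to $o(n)$. A version with no accuracy parameter runs within an arbitrarily slowly growing factor of linear time.
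\end{abstract}

\section{Introduction}

Large networks are often stored together with data on their vertices and edges. One would like to compress such an object to its information content, without a statistical model for it, in about the time needed to read it. The existing theory of efficient universal compression covers networks that look locally like trees. Social networks contain many triangles, however, and road networks contain pieces of grids. In such networks even the leading term of the optimal codeword length is different.

\subsection{Prior work}

Entropies and codes are known for many specific ensembles, including sparse graphs with vertex names \cite{AR}, stochastic block models \cite{BWWW} and small--world graphs \cite{KLPS}. A theory without a fixed ensemble rests on local weak convergence \cite{BS,AL} and on the entropy of Bordenave and Caputo \cite{BC}, which was extended to marked graphs in \cite{DA19}. Delgosha and Anantharam attained this entropy by ranking the input among the graphs with the same neighborhood statistics \cite{DA20}. That method is not efficient.

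The work closest to ours is their efficient code \cite[Theorem~4]{DA23}. It attains the marked BC entropy $\Sigma(\mu)$ when first the number of vertices $n$ and then two parameters tend to infinity. The theorem assumes that the limit $\mu$ is supported on trees, that $\E_\mu[\deg(o)\log\deg(o)]<\infty$, that $\Sigma(\mu)>-\infty$, and that the average degree converges to that of $\mu$. With fixed parameters and $\Theta(n)$ edges, encoding takes $O(n\log^4n\log\log n)$ bit operations and decoding takes $O(n\log^5n\log\log n)$.

For limits with cycles, related counting results come from ergodic theory. Dykema, Kerr and Pichot \cite{DKP} showed that the sofic dimension of an equivalence relation, a growth rate at the scale $n\log n$, is at most its cost \cite{Gab}, with equality in the treeable case.

\subsection{Our Contribution}

We strengthen \cite[Theorem~4]{DA23} in three ways.
\begin{enumerate}
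\item Both running times drop to $O(n\log n)$ bit operations, which is the size of the input.
\item The four assumptions listed above are removed.
\item The same code compresses graphs with short cycles. It realizes the bound of \cite{DKP} universally and in linear time. For two classes of bounded degree graphs, which include clustered configuration models, lattices and small--world graphs, it is optimal at order $n$ as well.
\end{enumerate}

Several ingredients are borrowed. Splitting edges by type comes from \cite{BC,DA23}. Rewiring a graph into a sparser one is the idea behind Elek's combinatorial cost \cite{Elek}, and our simulation of independent labels by a coloring follows \cite{AW}. Proposition~\ref{prop:qt} is a finite radius form of a theorem of Chen, Poulin, Tao and Tserunyan on Borel quasi--trees \cite{CPTT}, and uses their idea of treating finitely many nested families of cuts in turn. We also use switchings \cite{MW}, Golomb coding \cite{Gol}, the representation of permutations in \cite{MR}, the clustering of \cite{AKPW}, and gap coding along a hierarchy of clusters \cite{BBK}.

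\subsection{Notational Conventions}

We write $[n]=\{1,\dots,n\}$. Logarithms are natural unless a base is shown, and codeword lengths are in nats. Algorithms run on a random access machine with words of $O(\log n)$ bits. They use memory access, comparison, addition, subtraction, shifts, bitwise operations, and multiplication and division by constants. Each such word operation counts as $O(\log n)$ bit operations. Implied constants may depend on the mark sets and on fixed parameters, but not on $n$.

\subsection{Structure of the document}

Section~\ref{sec:prelim} gives the background and Section~\ref{sec:main} the results. Section~\ref{sec:alg} describes the algorithm and its complexity. Section~\ref{sec:opt} bounds the codeword length, and Section~\ref{sec:conv} proves the converse. Two components are deferred to Sections~\ref{sec:qt} and~\ref{sec:poly}.

\section{Preliminaries}\label{sec:prelim}

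\subsection{Graphs}

Graphs are simple and locally finite. Fix finite sets $\Theta$ and $\Xi$. In a \emph{marked graph} $G$, each vertex $v$ has a mark $\tau_G(v)\in\Theta$, and each edge $vw$ has two marks $\xi_G(v,w),\xi_G(w,v)\in\Xi$. Let $\mG_n$ be the set of marked graphs on $[n]$, and let $m(G)$ be the number of edges of $G$. Deleting every edge that has an end of degree greater than $\Delta$ gives the graph $G^\Delta$. We always take $\Delta\ge2$.

The \emph{ball} $(G,v)_h$ is the subgraph induced by the vertices within distance $h$ of $v$, rooted at $v$. Its isomorphism class is $[G,v]_h$. If all degrees are at most $\Delta$, it has fewer than $\Delta^{h+1}$ vertices. The fundamental cycles of a breadth first search tree show that
\begin{equation}\label{eq:bfs}
\text{the cycle space of $(G,v)_h$ over $\mathbb F_2$ is generated by cycles of length at most $2h+1$.}
\end{equation}

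A connected graph is a \emph{$\beta$--quasi--tree} if, whenever $z$ lies on a shortest path from $x$ to $y$, every path from $x$ to $y$ comes within distance $\beta$ of $z$. This is a form of Manning's bottleneck criterion for being quasi--isometric to a tree \cite{Man}. Trees, and connected graphs whose blocks are cliques, are $0$--quasi--trees.

\subsection{The Framework of Local Weak Convergence}

Let $[G,o]$ be the isomorphism class of the component of $o$, rooted at $o$. Two such classes are at distance $1/(1+h)$, where $h$ is the largest radius at which their balls agree ($h=0$ if there is none). For finite $G$, let $U(G)$ and $U_h(G)$ be the laws of $[G,o]$ and $[G,o]_h$ for a uniform vertex $o$. A law $\mu$ is the \emph{local weak limit} of $(G_n)$ if $U(G_n)\Rightarrow\mu$. We write $\dlp$ for the L\'evy--Prokhorov metric and $\deg(\mu)$ for the mean degree of the root. For $G\in\mG_n$, put
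\[
N_h(G):=|\{G'\in\mG_n: U_h(G')=U_h(G)\}|.
\]

Local weak limits satisfy the mass transport principle, also after independent vertex labels are added \cite{AL}. It implies that, for every event $A$ and all $j$ and $M$,
\begin{equation}\label{eq:mtp}
\mathbb P(A\text{ holds at some vertex of }(G,o)_j)\le M\,\mathbb P(A\text{ holds at }o)+\mathbb P(|(G,o)_{2j}|>M).
\end{equation}
To see this, let each $v$ at which $A$ holds and $|(G,v)_j|\le M$ send unit mass to every vertex of $(G,v)_j$.

\subsection{The Marked BC Entropy}

Let $0<\deg(\mu)<\infty$. The \emph{mark counts} of a graph are its numbers of vertices with each mark and of edges with each pair of marks. A sequence of mark counts is \emph{adapted} to $\mu$ if the counts divided by $n$ converge to the corresponding densities under $\mu$, and the counts with density zero vanish. Fix an adapted sequence, with $m_n$ edges in total. Let $\mathcal G_n(\mu,\epsilon)$ consist of the graphs $G\in\mG_n$ that have these counts and satisfy $\dlp(U(G),\mu)<\epsilon$. Then
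\begin{equation}\label{eq:bc}
\Sigma(\mu):=\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}\frac{\log|\mathcal G_n(\mu,\epsilon)|-m_n\log n}{n}.
\end{equation}
By \cite[Theorems 1 and 2]{DA19}, this value does not depend on the adapted sequence, and it is $-\infty$ unless $\mu$ is supported on trees.

\subsection{Cost}

Give the vertices of $[G,o]\sim\mu$ independent uniform labels in $[0,1]$. A \emph{factor} is a graph $F$ on the vertex set of $G$ that is a measurable, isomorphism equivariant function of the labeled graph and does not depend on the root. Define
\[
\cost(\mu):=\inf\{\tfrac12\E[\deg_F(o)]: F\text{ is an almost surely connected factor}\}\le\tfrac12\deg(\mu).
\]
We call $\mu$ \emph{treeable} if some factor is almost surely a tree. Gaboriau \cite{Gab} proved that such a factor attains the infimum. Amenable limits, such as Euclidean lattices, are treeable \cite{CFW}.

\section{Problem Statement and Main Results}\label{sec:main}

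The encoder receives $G\in\mG_n$ as a list of vertex marks and a list of marked edges. The decoder knows $n$, $\Theta$ and $\Xi$, and must recover $G$ exactly. Neither of them knows anything else about the source.

\begin{thm}\label{thm:main}
There are deterministic prefix--free lossless codes $f^{(n)}_k$ on $\mG_n$, $k\ge1$, whose codeword lengths $\ell_k(G)$ are nonincreasing in $k$, and which have the following properties for every sequence $G_n\in\mG_n$.
\begin{enumerate}
\item \textbf{(Optimality)} If $U(G_n)\Rightarrow\mu$ and $0<\deg(\mu)<\infty$, then
\begin{equation}\label{eq:one}
\lim_{k\to\infty}\limsup_{n\to\infty}\frac{\ell_k(G_n)-m(G_n)\log n}{n}\le\Sigma(\mu).
\end{equation}
\item \textbf{(Cycles, First Order)} If in addition $m(G_n)/n\to\deg(\mu)/2$, then
\begin{equation}\label{eq:two}
\lim_{k\to\infty}\limsup_{n\to\infty}\frac{\ell_k(G_n)}{n\log n}\le\cost(\mu).
\end{equation}
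\item \textbf{(Cycles, Second Order)} Suppose that the graphs $G_n$, which need not converge, have degrees at most $\Delta$ and satisfy one of the following conditions.
\begin{enumerate}
\item There is a $\beta$ such that, for every $\rho$, all but $o(n/\log n)$ of the balls $(G_n,v)_\rho$ are isomorphic, ignoring marks, to balls of radius $\rho$ in $\beta$--quasi--trees with degrees at most $\Delta$.
\item For every $g$ there is a $d$ such that, for all $n$ and $\rho$, in the union of the cycles of $G_n$ of length at most $g$ every ball of radius $\rho$ has at most $(\rho+1)^d$ vertices.
\end{enumerate}
Then, for every $h\ge1$,
\begin{equation}\label{eq:three}
\lim_{k\to\infty}\limsup_{n\to\infty}\frac{\ell_k(G_n)-\log N_h(G_n)}{n}\le0.
\end{equation}
\item \textbf{(Computational Complexity)} For each $k$, any graph with $n$ vertices and $m$ edges is encoded and decoded with $O(n+m)$ word operations and $O(n+m)$ words of memory.
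\end{enumerate}
\end{thm}

\begin{cor}\label{cor:single}
Let $\lambda:\mathbb N\to\mathbb N$ be computable, nondecreasing and unbounded. There is a single code, with encoding and decoding time $O((n+m)\lambda(n))$, that satisfies \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three} with the limit over $k$ removed.
\end{cor}

The running time in part 4 is optimal, since the input must be read. The bound \eqref{eq:one} is optimal by \eqref{eq:bc}. The bound \eqref{eq:three} is optimal as well: under any lossless code, at most a fraction $2e^{-\epsilon n}$ of the graphs counted by $N_h(G)$ have codewords shorter than $\log N_h(G)-\epsilon n$. The next theorem is the converse to \eqref{eq:two}. Let $\mathcal T_n(\mu,\epsilon)$ be the set of $G\in\mG_n$ with $\dlp(U(G),\mu)<\epsilon$ and $|m(G)/n-\deg(\mu)/2|<\epsilon$.

\begin{thm}\label{thm:conv}
Let $G_n$ and $\mu$ be as in part 2 of Theorem~\ref{thm:main}. Suppose that $\mu$ is treeable, or that it has cost one and is supported on infinite graphs. Then, for every $\epsilon>0$,
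\[
\liminf_{n\to\infty}\frac{\log|\mathcal T_n(\mu,\epsilon)|}{n\log n}\ge\cost(\mu).
\]
Hence, for such $\mu$, no lossless code satisfies part 2 with a smaller constant.
\end{thm}

\begin{rem}
The line graph of a random cubic graph has $n$ vertices and $2n$ edges, so the leading term in \cite{DA23} is $2n\log n$. Its limit has cost $4/3$, since deleting one edge from each triangle leaves a tree. Our code uses $\frac43n\log n$ nats to first order, and by part 3 its term of order $n$ is optimal too.

More generally, condition (a) covers bounded degree configuration models built from cliques. Condition (b) covers all subgraphs of Euclidean lattices. The proof is uniform for given $\Delta$, $h$ and $d$. It therefore also applies, in probability, to a torus with a random matching of shortcuts, where the number of shortcuts on short cycles is bounded in probability. If a source assigns probabilities $\mathbb P_n(G)$ that depend only on $U_h(G)$, then $\log N_h(G)\le-\log\mathbb P_n(G)$, so \eqref{eq:three} bounds the pointwise redundancy.
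\end{rem}

\begin{rem}
The ideal statement would be \eqref{eq:three} for all bounded degree sequences. We neither prove nor disprove it. We also do not claim that \eqref{eq:two} is tight outside Theorem~\ref{thm:conv}. Our cost is defined through independent labels, and other invariant labelings can give a smaller value \cite{FP}. Finally, the constants in the running time grow very quickly with $k$, so the results are asymptotic.
\end{rem}

\section{Steps of the Universal Compression Algorithm}\label{sec:alg}

We construct a computable list of prefix--free codes, called \emph{schemes}, each of which runs in linear time. The code $f_k^{(n)}$ runs the first $k$ schemes, prefixes each output with a prefix--free encoding of its index, and keeps the shortest result. Thus $\ell_k$ is nonincreasing in $k$. If a scheme $\sch$ has codeword length $\ell_\sch$, then $\ell_k\le\ell_\sch+O(1)$ for all large $k$. To prove a bound on $\ell_k$, it is therefore enough to exhibit good schemes.

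This section describes the main family of schemes, which apply to every graph and with one of which the list starts. Section~\ref{sec:poly} adds a second family, used only for condition (b). A scheme of the main family is given by positive integers $\Delta,L,R,B,r$ with $R\ge2L^2$, and by a finite table called a rule.

\subsection{Encoding the Edges at Vertices of High Degree}\label{sec:heavy}

To send a subset of $[M]$ of size $s\ge1$, where $M\le2n^2$, write $s$ and then the gaps between consecutive elements. The last $\lfloor\log_2(M/s)\rfloor$ bits of each gap are written in binary, and the rest in unary. The unary parts take at most $3s$ bits, so the length is at most $s\log(8M/s)+O(\log n)$.

Suppose that $m^*$ edges of $G$ are missing from $G^\Delta$, and that they have $\eta n$ distinct ends. Send the set of these ends. Then send the edges, as pairs of ranks in this set, with $M\le2\eta^2n^2$, followed by their marks. Up to $O(\log n)$, the length is at most
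\begin{equation}\label{eq:heavy}
\eta n\log\frac8\eta+m^*\log\frac{32|\Xi|^2\eta^2n^2}{m^*}\le m^*\log n+\psi(\eta)n,
\end{equation}
where $\psi(\eta):=\eta\log(8/\eta)+12|\Xi|^2\eta^2$ and $\psi(0):=0$. Here we used $x\log(A/x)\le A/e$.

\subsection{Coloring the Vertices}\label{sec:color}

We next remove all local symmetries, at a negligible price. Cut $[n]$ into intervals of $B$ consecutive vertices. Two intervals conflict if they contain vertices within distance $R$ in $G^\Delta$. Each interval conflicts with fewer than $B\Delta^{R+1}$ others. The greedy algorithm therefore gives each interval a number in $[B\Delta^{R+1}]$ so that conflicting intervals get different numbers. Send these numbers, using at most
\begin{equation}\label{eq:color}
\lceil n/B\rceil\log(2B\Delta^{R+1})
\end{equation}
nats. The \emph{color} $\omega(v)$ is the pair consisting of $v\bmod B$ and the number of the interval of $v$. There are $q:=B^2\Delta^{R+1}$ colors, which we order arbitrarily. Distinct vertices within distance $R$ have distinct colors, and the decoder now knows $\omega$.

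\subsection{Finding the Skeleton}\label{sec:skel}

A \emph{rule} of radius $\rho\ge L$ tells each vertex $u$ which other vertices $v$ within distance $L$ it proposes to. The decision depends only on the isomorphism class of the colored ball $(G^\Delta,u)_\rho$ with $v$ distinguished. Let $H_0$ join the pairs of vertices that propose to each other. The \emph{skeleton} $H$ is $H_0$ together with every edge of $G^\Delta$ whose ends are at distance greater than $L$ in $H_0$.

An edge of either of $H$ and $G^\Delta$ has its ends within distance $L$ in the other. So the degrees of $H$ are less than $\Delta^{L+1}$. The neighbors of $v$ in $H$ are determined by the colored ball $(G^\Delta,v)_{\rho+L^2}$. We give $H$ no edge marks, and the vertex marks
\begin{equation}\label{eq:marks}
a(v):=\big(\omega(v),\ \tau_G(v),\ \{(\omega(w),\xi_G(v,w)): vw\text{ is an edge of }G^\Delta\}\big).
\end{equation}
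Since $R\ge2L^2$, each neighbor of $v$ in $G^\Delta$ is the only vertex of its color in $(H,v)_L$. When this property and \eqref{eq:marks} hold, we say that $H$ \emph{represents} $G^\Delta$. The decoder can then recover $G^\Delta$ from $H$ by looking up the listed colors.

\subsection{Encoding the Skeleton}\label{sec:types}

The \emph{type} $t_j(v)$ is the set of words $a(v_0)a(v_1)\cdots a(v_i)$ read along the walks $v=v_0,\dots,v_i$ in $H$ with $0\le i\le j$. The neighbors of a vertex have distinct marks, which has two consequences. First, $t_r(v)$ determines $t_{r-1}(v)$ and the set of types $t_{r-1}(w)$ of the neighbors of $v$. Second, if $(H,v)_r$ is a tree, then $t_r(v)$ determines $[H,v]_r$: its vertices correspond to the words in which letters two places apart always differ.

Direct each edge of $H$ towards its larger color. The \emph{class} of the edge from $v$ to $w$ is $(t_{r-1}(v),t_{r-1}(w))$. We apply the following lemma with the types $t_r$.

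\begin{lem}\label{lem:code}
Let $H$ be a graph on $[n]$ with directed edges and degrees at most $D$, whose vertex colors are known to the decoder. Let its vertices have types and its edges classes, from fixed finite sets. Suppose that no two edges of one class have the same tail or the same head. Suppose also that the type of a vertex determines its color and the classes in which it is a tail or a head. Put
\[
P:=\frac{\prod_xn_x!}{\prod_tn_t!},\qquad W:=P\prod_cS_c!,
\]
where $n_x$, $n_t$ and $S_c$ count the vertices of color $x$, the vertices of type $t$ and the edges of class $c$. Then $H$ and its types can be encoded and decoded in time $O(n)$, using at most $\log W+(D+1)n/B+O(\log n)$ nats.
\end{lem}

\begin{proof}
For each color, cut the sequence of types of its vertices into runs of length $B$, and apply a Huffman code to the runs. The code tables and the incomplete runs take $O(1)$ bits. A Huffman code is no longer than the Shannon code for the product of the frequencies $n_t/n_x$. By Stirling's formula, this part takes at most $\log P+n/B+O(\log n)$ nats.

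The decoder now knows the $S_c$ tails and the $S_c$ heads of each class. Keep the unused heads in an array. For each tail in increasing order, send the position of its head, and then move the last entry of the array to that position. These positions range over sets of sizes $z=S_c,S_c-1,\dots,1$.

Let $i\ge0$ be least with $z\le2^{i+1}B$. Send the last $i$ bits of the position directly. The remaining part takes $z'=\lceil z/2^i\rceil\le2B$ values, and $2^iz'\le(1+1/B)z$. Pack every $B$ consecutive remaining parts into one mixed radix integer of bounded size, at a loss of at most one bit. The total loss is at most $2/B$ nats per edge, and each edge takes constant time.
\end{proof}

Adding \eqref{eq:heavy}, \eqref{eq:color} and the bound of Lemma~\ref{lem:code} gives
\begin{equation}\label{eq:length}
\ell_\sch(G)\le m^*\log n+\log W+(\psi(\eta)+\epsilon_\sch)n+O(\log n),
\qquad \epsilon_\sch:=\frac{\log(2B\Delta^{R+1})+\Delta^{L+1}+1}{B}.
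\end{equation}
Note that $\epsilon_\sch$ depends neither on the rule nor on $r$, and that it tends to zero as $B\to\infty$. Since $n^Se^{-n}\le S!\le n^S$ for $S\le n$, we also have
\begin{equation}\label{eq:W}
\log W=m(H)\log n+O(n).
\end{equation}

\subsection{Complexity}

The step in Section~\ref{sec:heavy} takes time $O(n+m)$ with radix sort. The other steps inspect a ball of bounded size around each vertex, or invoke Lemma~\ref{lem:code}. The same holds for the decoder, and each part of the codeword is self--delimiting. The schemes of Section~\ref{sec:poly} also run in linear time. This proves part 4 of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:single}]
Listing and running the first $k$ schemes takes time at most $C_k(n+m)$, with $C_k$ computable. Spend $n$ steps on each of the sequences $C_1,C_2,\dots$ and $\lambda(1),\lambda(2),\dots$. Let $k(n)$ be the largest $k$ for which $C_k$ has been computed and is at most a computed value of $\lambda$, or $1$ if there is none. Then $k(n)\to\infty$, and $f^{(n)}_{k(n)}$ has the stated running time. For each $k$ we have $\ell_{k(n)}\le\ell_k$ for large $n$, so the bounds follow from Theorem~\ref{thm:main}.
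\end{proof}

\section{Proof of Optimality}\label{sec:opt}

We compare $W$ with the number of graphs that resemble the input. The next two statements are used in several parts of the proof.

Let $H$ have degrees at most $D$, with $D\ge2$, and vertex marks from a fixed finite set. Assume that the marks determine the colors, and that distinct vertices within distance two have distinct colors. Define types, classes and $W$ as in Section~\ref{sec:types}. Let $X(H)$ be the set of vertices on cycles of length at most $2r+1$.

A \emph{switch} takes two edges $v_1w_1$ and $v_2w_2$ of the same class, at distance greater than $2r$ from each other, and replaces them by $v_1w_2$ and $v_2w_1$. A \emph{companion} of $H$ is a graph obtained from it by switches, followed by a color preserving permutation of the vertices.

\begin{prop}\label{prop:switch}
\begin{enumerate}
\item[(i)] There are at least $Wn^{-O(1)}$ companions. Each companion $H'$ has as many vertices of each type $t_r$ as $H$ does, and $|X(H')|\le|X(H)|$.
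\item[(ii)] At least $Wn^{-C|X(H)|-O(1)}$ companions satisfy $U_r(H')=U_r(H)$, where $C:=D^{2r+2}$.
\end{enumerate}
\end{prop}

\begin{proof}
After a switch, each vertex sees the same set of old types $t_{r-1}$ at its neighbors. By induction on $j$, the types $t_j$ with $j\le r$ are unchanged.

Consider a cycle of length at most $2r+1$ through a new edge. Removing the new edges from it leaves paths of the old graph, and these are too short to connect $\{v_1,w_1\}$ to $\{v_2,w_2\}$. So the cycle consists of both new edges, a path from $v_1$ to $w_1$, and a path from $v_2$ to $w_2$. Each of these paths forms a shorter cycle with a removed edge. Hence a switch does not enlarge $X$.

Fix a vertex set $Y$, and call an edge active if it has no end in $Y$. Treat the classes one after another. Let $v_1,\dots,v_S$ be the tails of the active edges of a class. For $i=1,\dots,S$, either do nothing, or switch the current edge of this class at $v_i$ with the one at some $v_j$, $j>i$. Only a bounded number $C_0$ of edges are too close, so there are at least $\max(1,S-i+1-C_0)$ options. Different options give $v_i$ different heads, and its head does not change afterwards. So there are at least $S!\,n^{-C_0}$ outcomes for this class.

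At most $D|Y|$ edges are inactive. We therefore obtain at least $n^{-D|Y|-O(1)}\prod_cS_c!$ graphs, all with the same sequence of types. Color preserving permutations produce $P$ different sequences of types, which gives $Wn^{-D|Y|-O(1)}$ companions. The choice $Y=\emptyset$ proves (i).

For (ii), let $Y$ be the set of vertices within distance $2r$ of $X(H)$, so that $D|Y|\le C|X(H)|$. The switches do not change the ball of radius $r$ around any vertex within distance $r$ of $X(H)$. Every other vertex stays at distance greater than $r$ from $X(H)$. By \eqref{eq:bfs} its ball is a tree both before and after the switches, and is therefore determined by its type.
\end{proof}

\begin{lem}\label{lem:transfer}
Suppose that $H$ represents $G$, that $j\ge1$ and $r=(j+1)L$, and that $U_r(H')=U_r(H)$. Then $H'$ represents a marked graph $G'$, and every isomorphism $(H,v)_r\to(H',v')_r$ restricts to a color preserving isomorphism $(G,v)_j\to(G',v')_j$. In particular, $U_j(G')=U_j(G)$.
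\end{lem}

\begin{proof}
The graph $H'$ represents some $G'$ if each color listed at a vertex occurs exactly once within distance $L$, and the resulting adjacency relation is symmetric. Both conditions can be checked on balls of radius $2L$, so they pass from $H$ to $H'$. The vertices of $(G,v)_j$ lie in $(H,v)_{jL}$, so their neighbors are found by lookups inside $(H,v)_r$. An isomorphism preserves these lookups.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, part 1}

\underline{Case 1: $\mu$ is supported on trees.} Suppose that the left side of \eqref{eq:one} exceeds a real number $\sigma$. We show that $\Sigma(\mu)\ge\sigma$.

For each $\Delta$, take the scheme with $L=1$, $R=2$, $r=\Delta$, the rule that makes no proposals, and $B$ so large that $\epsilon_\sch\le1/\Delta$. Its skeleton $H$ has the same edges as $G_n^\Delta$. With $\Delta$ fixed, $|X(H)|=o(n)$. Distinct companions represent distinct marked graphs, all with the mark counts of $G_n^\Delta$. In each companion, all but $o(n)$ balls of radius $r$ are trees, and these are determined by their types. Proposition~\ref{prop:switch}(i) thus gives $Wn^{-O(1)}$ marked graphs whose laws $U_\Delta$ are uniformly within total variation distance $o(1)$ of $U_\Delta(G_n^\Delta)$.

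Let $n\to\infty$ and then $\Delta\to\infty$. Then $\eta\to0$ and $U(G_n^\Delta)\Rightarrow\mu$. Also, by monotone convergence, the mark counts of $G_n^\Delta$ divided by $n$ tend to the densities under $\mu$. By assumption, for each $\Delta$ there are infinitely many $n$ with $\ell_\sch(G_n)\ge m(G_n)\log n+\sigma n$. Choose one sufficiently large such $n$ for each $\Delta$. Since $m(G_n)=m^*+m(G_n^\Delta)$, the bound \eqref{eq:length} gives, along this subsequence, families $\mathcal A_n\subseteq\mG_n$ with
\[
\log|\mathcal A_n|\ge m(G_n^\Delta)\log n+\sigma n-o(n),\qquad
\max_{G'\in\mathcal A_n}\dlp(U(G'),\mu)\to0.
\]
All members of $\mathcal A_n$ have the mark counts of $G_n^\Delta$.

Replace every vertex mark, and every pair of edge marks, of density zero under $\mu$ by a fixed one of positive density. This changes $o(n)$ of the $O(n)$ marks, so each image has $e^{o(n)}$ preimages. By \eqref{eq:mtp}, the replaced marks almost surely occur nowhere under $\mu$, so the uniform convergence to $\mu$ is preserved. The new counts extend to an adapted sequence, and \eqref{eq:bc} gives $\Sigma(\mu)\ge\sigma$.

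\medskip\noindent
\underline{Case 2: $\mu$ is not supported on trees.} There are $\Delta$ and $g$ such that $\Omega(n)$ edges of $G_n^\Delta$ lie on cycles of length at most $g$. Call these edges redundant. Take $L=g$, $R=2g^2$ and $B=r=1$, and order the edges by the colors of their ends. Distinct edges within distance $g$ are not tied in this order. Let $H_0$ be obtained from $G_n^\Delta$ by deleting each redundant edge that is larger than all other redundant edges within distance $g$. This is given by a rule.

Deleted edges are more than $g$ apart. Each therefore keeps a detour of length less than $g$, and $H=H_0$. By moving repeatedly to a larger redundant edge, we see that every redundant edge is within distance $q^2(g+1)$ of a deleted one. So $\Omega(n)$ edges are deleted. By \eqref{eq:length} and \eqref{eq:W}, $\ell_\sch(G_n)\le m(G_n)\log n-\Omega(n\log n)$, and the left side of \eqref{eq:one} is $-\infty$. \qed

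\subsection{Proof of Theorem~\ref{thm:main}, part 2}\label{sec:cost}

Let $F$ be a connected factor of finite mean degree, and let $L\ge2$. Call a pair of distinct vertices \emph{eligible} if they are within distance $L$ in $G^L$. Each vertex is in fewer than $L^{L+1}$ eligible pairs. Let $F_L$ consist of the eligible edges of $F$. Then $F_L$ increases to $F$ as $L\to\infty$.

\begin{lem}\label{lem:approx}
Fix $L$, $j$ and $\delta>0$. There are $\rho>L$ and a factor $F'$ with the following properties. Its edges are the eligible pairs that propose to each other, where the proposals of $u$ depend only on $(G,u)_\rho$ and on the first $\rho$ binary digits of the labels there. With probability at least $1-\delta$, every vertex of $(G,o)_j$ has the same neighbors in $F'$ as in $F_L$.
\end{lem}

\begin{proof}
Summing over the eligible pairs $ov$ defines a finite measure on doubly rooted labeled graphs. The balls of radius $\rho$ with $\rho$ digits generate its $\sigma$--field as $\rho\to\infty$. Let $o$ propose to $v$ if the conditional measure of the event $ov\in F$, given these data, exceeds $1/2$. By martingale convergence, the expected number of wrong decisions at $o$ tends to zero. Now apply \eqref{eq:mtp} with radius $j+L$.
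\end{proof}

Fix $\epsilon>0$. Let $Y_L$ be the number of neighbors of $o$ in $G$ that are at distance greater than $L$ from $o$ in $F_L$. By dominated convergence we can choose $L$ with $\E Y_L<\epsilon$. Apply the proposals of Lemma~\ref{lem:approx}, with $j=L^2$, to $G^\Delta$, and form $H$ as in Section~\ref{sec:skel}.

We always have $\deg_H(o)\le L^{L+1}+\deg_G(o)$, and this bound is integrable. Outside an event whose probability tends to zero as $\Delta\to\infty$ and then $\delta\to0$, we have $\deg_H(o)\le\deg_F(o)+Y_L$. So we can fix $\delta$ and $\Delta$ such that
\[
\E\deg_H(o)\le\E\deg_F(o)+2\epsilon,\qquad \E\deg_{G^\Delta}(o)\ge\deg(\mu)-2\epsilon.
\]
Since $m(G_n)/n\to\deg(\mu)/2$, the second bound gives $m^*\le\epsilon n+o(n)$.

It remains to dispense with the random labels. Take $R=2(\rho+L^2)$ and $B=r=1$. Choose independent uniform strings $Z_x\in\{0,1\}^\rho$, one for each color $x$, and give the vertex $v$ the digits $Z_{\omega(v)}$. Each of the finitely many values of $Z$ defines a rule. The digits in any ball of radius $\rho+L^2$ in $G_n^\Delta$ are independent. Hence the average over $Z$ of $m(H)/n$ converges to $\frac12\E\deg_H(o)$. For each $n$, some value of $Z$ does at least as well as the average. By \eqref{eq:length} and \eqref{eq:W}, for all large $k$,
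\[
\limsup_{n\to\infty}\frac{\ell_k(G_n)}{n\log n}\le\tfrac12\E\deg_F(o)+2\epsilon.
\]
Taking the infimum over $F$ and $\epsilon$ proves \eqref{eq:two}. \qed

\subsection{Proof of Theorem~\ref{thm:main}, part 3(a)}

The following proposition is proved in Section~\ref{sec:qt}.

\begin{prop}\label{prop:qt}
For all $\Delta$ and $\beta$ there is an $L$ such that, for every number of colors $q$, there is a rule that ignores marks and has the following property. If $\Gamma$ is a $\beta$--quasi--tree with degrees at most $\Delta$, and distinct vertices within distance $L$ have distinct colors, then the skeleton of $\Gamma$ is a tree.
\end{prop}

Fix $h$ and $\epsilon>0$. Take this $L$, put $R=2L^2$, and choose $B$ with $\epsilon_\sch\le\epsilon$. This fixes $q$, and hence a rule, of radius $\rho$ say. Put $j=\max(h,\rho+L^2)$ and $r=(j+1)L$. Let $H$ be the skeleton of $G_n=G_n^\Delta$.

Whether $v\in X(H)$ is determined by the colored ball of radius $\rho':=rL+\rho+L^2$ around $v$. Suppose that $(G_n,v)_{\rho'+R}$ is isomorphic to a ball of a quasi--tree $\Gamma$ as in (a). Copy the colors of the inner ball of radius $\rho'$ to $\Gamma$. Any path of length at most $R$ between two colored vertices stays in the outer ball, so their colors differ. Since $q\ge\Delta^{R+1}$, the coloring extends greedily to all of $\Gamma$ with the same property. By Proposition~\ref{prop:qt}, $v\notin X(H)$. Thus $|X(H)|=o(n/\log n)$.

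Proposition~\ref{prop:switch}(ii) now gives $We^{-o(n)}$ companions $H'$ with $U_r(H')=U_r(H)$. By Lemma~\ref{lem:transfer}, each represents a graph $G'$ with $U_h(G')=U_h(G_n)$. Since $j\ge\rho+L^2$, the same lemma shows that $H'$ is the skeleton of $G'$ with the coloring $\omega$. So $G'$ determines $H'$, and $N_h(G_n)\ge We^{-o(n)}$. By \eqref{eq:length},
\[
\ell_\sch(G_n)\le\log N_h(G_n)+\epsilon n+o(n).\tag*{\qed}
\]

\section{Proof of the Converse}\label{sec:conv}

We prove the counting bound of Theorem~\ref{thm:conv}. The last assertion of the theorem follows from it: given a code, choose a graph with a longest codeword in $\mathcal T_n(\mu,\epsilon_n)$, where $\epsilon_n\to0$ slowly.

\medskip\noindent
\underline{Case 1: $\mu$ has cost one and is supported on infinite graphs.} For large $n$, all $n!/|\mathrm{Aut}(G_n)|$ relabelings of $G_n$ lie in $\mathcal T_n(\mu,\epsilon)$. Let $G_n^\Delta$ have $\kappa$ components. An automorphism of $G_n$ preserves $G_n^\Delta$. It is specified by the image of one vertex in each component, followed by at most $\Delta$ choices per vertex along a spanning forest. So $|\mathrm{Aut}(G_n)|\le n^\kappa\Delta^n$. The ratio $\kappa/n$ is the mean reciprocal size of the component of a uniform vertex. It tends to zero as $n\to\infty$ and then $\Delta\to\infty$, which gives the bound.

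\medskip\noindent
\underline{Case 2: $\mu$ is treeable.} Let $F$ be a factor that is a tree, so that $\frac12\E\deg_F(o)=c:=\cost(\mu)$. For a graph $H$ whose edges are eligible pairs, let $G(H)$ be the spanning marked subgraph of $G^L$ that keeps the edges whose ends are within distance $L$ in $H$. Call an edge of $H$ \emph{loose} if its ends are at distance greater than $L$ in $G(H)$.

As $L\to\infty$, the graph $G(F_L)$ increases to $G$, and each edge of $F$ eventually belongs to $F_L$ and is not loose. By dominated convergence, we can choose $L$ such that:
\begin{itemize}
\item the law of $[G(F_L),o]$ is within $\epsilon/3$ of $\mu$, both in $\dlp$ and in mean degree;
\item $\E\deg_{F_L}(o)>2c-\epsilon$, and the expected number of loose edges of $F_L$ at $o$ is less than $\epsilon$.
\end{itemize}
Fix $h\ge\max(L,3/\epsilon)$, and put $r=(h+1)L$, $D=L^{L+1}$ and $C=D^{2r+2}$.

Take $F'$ from Lemma~\ref{lem:approx}, with $j$ large and then $\delta$ small. Apply its proposals to $G_n$ with independent labels, and call the resulting graph $H$. Averages of bounded local functions of the labeled graph converge in probability to their expectations under $\mu$, because the balls around two uniform vertices are disjoint with probability tending to one. Since $F_L$ is a forest, for every large $n$ there is thus a labeling for which
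\[
G_n(H)\in\mathcal T_n(\mu,2\epsilon/3),\qquad m(H)\ge(c-\epsilon)n,\qquad C|X(H)|\le\epsilon n,
\]
and $H$ has at most $\epsilon n$ loose edges.

Color the vertices with boundedly many colors, distinct within distance $2L^2$ in $G_n^L$, and mark $H$ so that it represents $G_n(H)$. By Proposition~\ref{prop:switch}(ii) and \eqref{eq:W}, at least $n^{(c-2\epsilon)n}e^{-O(n)}$ companions $H'$ have $U_r(H')=U_r(H)$. By Lemma~\ref{lem:transfer}, each represents a graph $G'$ with $U_h(G')=U_h(G_n(H))$, so that $G'\in\mathcal T_n(\mu,\epsilon)$. Also, all but at most $\epsilon n$ edges of $H'$ join vertices within distance $L$ in $G'$.

Given $G'$, there are $e^{O(n)}$ choices for these edges of $H'$, and at most $n^{2\epsilon n}$ choices for the others. Hence $|\mathcal T_n(\mu,\epsilon)|\ge n^{(c-4\epsilon)n}e^{-O(n)}$. The sets $\mathcal T_n(\mu,\epsilon)$ increase with $\epsilon$, so the bound follows. \qed

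\section{A Local Rule that Turns Quasi--Trees into Trees}\label{sec:qt}

In this section we prove Proposition~\ref{prop:qt}. We map $\Gamma$ to boundedly many trees, merge these into one tree, and contract that tree back onto the vertices of $\Gamma$. Write $d$ for distance in $\Gamma$, and assume that $\Gamma$ has at least two vertices.

\subsection{Finitely Many Quotient Trees}

Put $g=4\beta+3$. The cycles of length at most $g$ generate the cycle space of $\Gamma$. Indeed, a cycle that is not isometric is a sum of shorter cycles. On an isometric cycle of length at least $4\beta+4$, take a vertex $z$ and the two vertices at distance $\beta+1$ from it. The arc through $z$ is a shortest path between them, and the other arc stays at distance greater than $\beta$ from $z$. This is impossible in a $\beta$--quasi--tree.

Let $V_z$ and $V_z^+$ be the balls of radii $\beta$ and $\beta+g$ around $z$. For a component $Y$ of $V_z^+\setminus V_z$, let $E(z,Y)$ be the set of edges between $V_z$ and $Y$. A cycle of length at most $g$ that meets $V_z$ lies in $V_z^+$, so it can enter and leave $Y$ only through $E(z,Y)$. Since these cycles and those missing $V_z$ generate the cycle space,
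\begin{equation}\label{eq:even}
\text{every cycle of $\Gamma$ contains an even number of edges of $E(z,Y)$.}
\end{equation}

Put $I=\Delta^{2(\beta+g)+1}$. Going through the colors in order, give each vertex $z$ the least index $\gamma(z)\in[I]$ not yet used within distance $2(\beta+g)$. Then $\gamma(z)$ is determined by a colored ball of bounded radius, and the balls $V_z^+$ of one index are disjoint.

For $i\in[I]$, contract each $V_z$ with $\gamma(z)=i$, contract each component of the rest of $\Gamma$, and merge parallel edges. Call the result $T_i$, and let $\pi_i:\Gamma\to T_i$ be the quotient map. Every edge of $T_i$ joins some $V_z$ to a component. We call $z$ the \emph{anchor} of that edge.

All edges of one set $E(z,Y)$ map to the same edge of $T_i$. If two such sets mapped to the same edge, or if that edge lay on a cycle of $T_i$, then $\Gamma$ would have a cycle with exactly one edge of $E(z,Y)$, because the contracted sets are connected. By \eqref{eq:even}, $T_i$ is therefore a tree, and its edges correspond to the nonempty sets $E(z,Y)$ with $\gamma(z)=i$.

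\subsection{Merging the Trees}

Define trees $\mathbb T_i$ and maps $p_i:\Gamma\to\mathbb T_i$ recursively. Let $\mathbb T_0$ be a single node. To form $\mathbb T_i$, place a copy of $\mathbb T_{i-1}$ at each node of $T_i$. For each edge of $T_i$, with anchor $z$, join the copies of $p_{i-1}(z)$ at its two ends. Let $p_i(v)$ be the copy of $p_{i-1}(v)$ at $\pi_i(v)$.

Write $d_i(u,v)$ for the distance between $p_i(u)$ and $p_i(v)$. Suppose that the path from $\pi_i(u)$ to $\pi_i(v)$ in $T_i$ has $s=s_i(u,v)$ edges, with anchors $z_1,\dots,z_s$. With $z_0=u$ and $z_{s+1}=v$, we have
\begin{equation}\label{eq:rec}
d_i(u,v)=s+\sum_{l=0}^{s}d_{i-1}(z_l,z_{l+1}).
\end{equation}
We claim that
\begin{equation}\label{eq:bilip}
d(u,v)-I<d_I(u,v)\le(2\beta+2)^Id(u,v).
\end{equation}
For the upper bound it suffices to treat adjacent $u$ and $v$. Then either $s=0$, or $s=1$ and $d(u,z_1)+d(z_1,v)\le2\beta+1$. So the bound follows from \eqref{eq:rec} by induction on $i$.

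For the lower bound, \eqref{eq:rec} and the triangle inequality give $d_I\ge\sum_is_i$. Let $z$ lie on a fixed shortest path from $u$ to $v$, and let $i=\gamma(z)$. The preimage of the path from $\pi_i(u)$ to $\pi_i(v)$ is connected and contains $u$ and $v$, so it meets $V_z$. Hence $V_z$ is a node of that path. Counting the vertices $z$ gives $d(u,v)+1\le\sum_i(s_i+1)$, which proves \eqref{eq:bilip}.

Moreover, $d_I(u,v)$ is determined by a colored ball around $u$ whose radius is bounded in terms of $d(u,v)$, $\Delta$, $\beta$ and $q$. To find $z_1,\dots,z_s$, follow a shortest path from $u$ to $v$, list the sets $E(z,Y)$ of index $i$ that it crosses, and cancel equal neighboring entries in pairs. The anchors lie within distance $d(u,v)+\beta$ of $u$, so the statement follows from \eqref{eq:rec} by induction.

\subsection{Contracting to the Original Vertices}

Attach each vertex $v$ of $\Gamma$ to $p_I(v)$ as a new leaf, and let $T$ be the subtree spanned by these leaves. Put $M=(2\beta+2)^I+2$ and $L=2M+I$. Note that $L$ does not depend on $q$. Since $\Gamma$ is connected, every node of $T$ lies on the path between two leaves that are adjacent in $\Gamma$. By \eqref{eq:bilip} such a path has length at most $M$. Also by \eqref{eq:bilip}, two leaves within distance $2M+1$ in $T$ are within distance $L$ in $\Gamma$, and so have distinct colors.

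Assign each node of $T$ to its nearest leaf, breaking ties by the smallest color. If a node is assigned to $v$, then so is the next node on its path to $v$. The set assigned to each leaf is thus connected. Contracting these sets gives a tree $H_0$ on the vertices of $\Gamma$. The ends of an edge of $H_0$ are within distance $L$ in $\Gamma$, and the ends of an edge of $\Gamma$ are within distance $M\le L$ in $H_0$.

Finally, $uv$ is an edge of $H_0$ exactly when every node on the path from $u$ to $v$ in $T$ is assigned to $u$ or to $v$. In a tree, the distance from a leaf $w$ to a given node of this path is determined by the three distances between $u$, $v$ and $w$. So the condition depends only on the colors and the distances $d_I$ of the vertices in a bounded ball around $u$. Hence $H_0$ is given by a rule, which makes no proposals on balls that do not arise in this way. No edges are added to $H_0$, so the skeleton is a tree. \qed

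\section{A Compression Algorithm for Graphs whose Short Cycles Have Polynomial Growth}\label{sec:poly}

In this section we prove part 3(b) of Theorem~\ref{thm:main}. Fix $h$, and let $G$ have degrees at most $\Delta$. Let $J$ be the spanning subgraph formed by the edges on cycles of length at most $2h+1$. Call the other edges \emph{free}. We cut $J$ into pieces of bounded size, encode the pieces and the free edges by Lemma~\ref{lem:code}, and encode the few remaining edges separately.

\subsection{Clustering}

\begin{lem}\label{lem:cluster}
In time $O(n)$ one can find successively coarser partitions $\mathcal P_0,\mathcal P_1,\dots$ of $J$ into connected clusters, ending with its components, such that at most $2^{-i}\Delta n$ edges of $J$ join different clusters of $\mathcal P_i$. If all balls of radius $\rho$ in $J$ have at most $(\rho+1)^d$ vertices, for every $\rho$, then the clusters of $\mathcal P_i$ have at most $K_i$ vertices, where $K_i$ depends only on $i$, $d$ and $\Delta$, and $\log K_i=O(i^2)$.
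\end{lem}

\begin{proof}
Start with singletons. Given $\mathcal P_i$, contract its clusters, keeping parallel edges, discarding loops and setting isolated nodes aside. Pick a node, and grow a ball around it until no more edges leave the ball than lie inside it. Remove the ball as a new cluster, and repeat in what remains. This at least halves the number of edges between clusters. The work is linear in that number, so the total time is $O(n)$.

Each growth step at least doubles the number of inside edges, so a ball of radius $\rho\ge1$ contains at least $2^{\rho-1}$ edges. If the clusters of $\mathcal P_i$ have diameter less than $D_i$ in $J$, then the new cluster has diameter less than $(2\rho+1)D_i$. Hence $2^{\rho-1}\le\Delta((2\rho+1)D_i)^d$, which gives $\rho=O(1+\log D_i)$. We may thus take $D_0=1$ and $D_{i+1}=O(D_i(1+\log D_i))$. Then $\log D_i=O(i^2)$, and $K_i=D_i^d$ has the required properties.
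\end{proof}

\subsection{The Encoding Algorithm}

A scheme of the second family has parameters $\Delta,h,R,B,j,K$, with $R\ge3$. We call the subgraphs of $J$ induced by the clusters of $\mathcal P_j$ \emph{tiles}, and the edges of $J$ between tiles \emph{links}. The scheme is skipped if some degree exceeds $\Delta$, or if some tile has more than $K$ vertices. For the analysis we take $K=K_j$. We write $\theta_j$ for any quantity that is $O(j^22^{-j})$, with a constant independent of $j$ and $n$.

First send the coloring of Section~\ref{sec:color}. Root each tile at a vertex of least color, and label each vertex $v$ by its colored ball $[G,v]_h$. The \emph{shape} of a tile is its isomorphism class as a rooted labeled graph. A rooted tile has no nontrivial automorphism, because it is connected and the neighbors of each vertex have distinct colors. So each vertex has a definite position in its shape. Its type is the pair of the shape and the position.

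Fix a spanning tree in each shape. Let $H$ consist of the corresponding spanning trees of the tiles and of the free edges, all directed by color. The class of a tree edge is the pair of types of its ends. The class of a free edge $vw$ consists of its marks and the colored balls $[G-vw,v]_{h-1}$ and $[G-vw,w]_{h-1}$. The label of a vertex determines which of its edges are free, and their classes. So Lemma~\ref{lem:code} applies, and from its output the decoder recovers everything except the links.

If $n_\tau$ tiles have the shape $\tau$, then this shape contributes $|\tau|$ types and $|\tau|-1$ classes, each of size $n_\tau$. Therefore
\begin{equation}\label{eq:W2}
W=\Lambda\prod_{c\text{ free}}S_c!,\qquad\Lambda:=\frac{\prod_xn_x!}{\prod_\tau n_\tau!}.
\end{equation}

Let $Q$ be the multigraph whose edges are the links and whose nodes are the tiles that meet a link. Suppose that it has $\nu$ nodes and $\kappa$ components, so that $\kappa\le\nu\le2^{1-j}\Delta n$. List its nodes so that the tiles of each cluster are consecutive, and so that the components appear in increasing order of the roots of their first tiles. Send the set of these $\kappa$ roots as in Section~\ref{sec:heavy}. Send one bit per tile to indicate where the components start, and the other $\nu-\kappa$ roots in binary.

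For each tile, now send its links to later tiles. A link is given by the positions of its ends in their shapes and by the gap between the two tiles in the list, in a prefix--free code of logarithmic length. Its marks are already known from the labels. A link that first lies inside a cluster at level $i+1$ has gap at most $K_{i+1}$. So the links take $O(\sum_{i\ge j}2^{-i}(i+1)^2n)=\theta_jn$ nats. Encoding and decoding take linear time, and
\begin{equation}\label{eq:len2}
\ell_\sch(G)\le\log W+(\nu-\kappa)\log n+\Big(\frac{\log(2B\Delta^{R+1})+\Delta+1}{B}+\theta_j\Big)n+O(\log n).
\end{equation}

\subsection{Two Operations that Preserve Neighborhoods}

The \emph{surroundings} of a tile $A$ are the colored marked subgraph of $G$ induced by the vertices within distance $2h$ of an end of a link of $A$. The links of $A$ are distinguished in it, and directed away from $A$. Call two edge sets \emph{far} if their distance exceeds $4h+1$.

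\begin{lem}\label{lem:ops}
Each of the following operations preserves the colored ball $[G,u]_h$ of every vertex $u$.
\begin{enumerate}
\item[(i)] Take tiles $A$ and $A'$ whose sets of links are far, and an isomorphism $\phi$ between their surroundings. For every link $vw$ of $A$, replace $vw$ and $\phi(v)\phi(w)$ by $v\phi(w)$ and $\phi(v)w$, with the same marks.
\item[(ii)] Take far free edges $v_1w_1$ and $v_2w_2$ of one class, and replace them by $v_1w_2$ and $v_2w_1$, with the same marks.
\end{enumerate}
\end{lem}

\begin{proof}
A ball that contains no end of a replaced edge is unchanged.

In (i), suppose by symmetry that $(G,u)_h$ contains an end of a link of $A$. Then it lies in the surroundings of $A$. After the operation, the two surroundings together form a double cover of the old surroundings of $A$, in which a walk changes sheets exactly at the links of $A$. A cycle of length at most $2h+1$ lies in $J$, so it uses an even number of links of $A$. By \eqref{eq:bfs}, the cover is trivial over $(G,u)_h$. The copy of this ball that contains $u$ is the new ball of $u$, because vertices within distance $2h-1$ of the links have all their neighbors in the surroundings.

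In (ii), suppose that $(G,u)_h$ contains an end of $v_1w_1$. If it contains only one end, that end is at distance $h$, and the ball is unchanged. Otherwise $v_1w_1$ is a bridge of the ball, by \eqref{eq:bfs}. Say that $v_1$ is its nearer end, at distance $i$ from $u$. The part beyond the bridge is $(G-v_1w_1,w_1)_{h-1-i}$. The operation replaces it by $(G-v_2w_2,w_2)_{h-1-i}$, which is isomorphic to it, does not contain $v_2$, and has no other edge to the rest of the ball.
\end{proof}

Since all colored balls are preserved, the operations turn links into links, and free edges into free edges of the same class. They leave the tiles unchanged, and they can be repeated.

\subsection{Proof of Theorem~\ref{thm:main}, part 3(b)}

We first count the link sets that operation (i) can produce. Regard the nodes of $Q$ as places, each occupied by a tile. The operation exchanges the occupants of two places. Let $\nu_p$ places have $p$ links, where $1\le p\le\Delta K$. The surroundings of a tile with $p$ links have $O(p)$ vertices, so they fall into $(2p)^{O(p)}$ isomorphism classes. Only $O(p)$ tiles have links that are not far from the links of this tile. These constants do not depend on $j$.

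We process the places one at a time. Suppose that $i$ places with $p$ links are unprocessed. Group them by the current surroundings of their occupants, and take the first place in a largest group. Either keep its occupant, or exchange it with a far occupant from the same group. Then declare the place processed. Since $\max(1,x-y)\ge x/(y+1)$, there are at least $i(2p)^{-O(p)}$ options. Different options leave different tiles in that place for good. The number of final assignments of tiles to places is thus at least
\[
\prod_p\nu_p!\,(2p)^{-O(p\nu_p)}\ge\nu!\,e^{-\theta_jn}\ge n^\nu e^{-\theta_jn}.
\]
Here we used $\prod_p\nu_p!\ge\nu!/(\Delta K)^\nu$, $\sum_pp\nu_p\le2^{1-j}\Delta n$ and $\nu!\ge(\nu/e)^\nu$.

An assignment is an isomorphism from $Q$ to the final multigraph of tiles. Given the final links, there are at most $n^\kappa(\Delta K)^\nu$ such isomorphisms. So we obtain at least $n^{\nu-\kappa}e^{-\theta_jn}$ different link sets.

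For each of them, apply operation (ii) in the manner of the proof of Proposition~\ref{prop:switch}. This gives $n^{-O(1)}\prod_{c\text{ free}}S_c!$ different sets of free edges. Finally, apply color preserving permutations of the vertices. The stabilizer of the collection of rooted labeled tiles has order $\prod_\tau n_\tau!$, so this collection has $\Lambda$ different images. By \eqref{eq:W2}, we have found at least
\[
Wn^{\nu-\kappa-O(1)}e^{-\theta_jn}
\]
pairs consisting of a graph $G'$ with $U_h(G')=U_h(G)$ and a collection of rooted tiles in $G'$.

It remains to bound the number of pairs with a given $G'$. The graph $G'$ determines its own subgraph $J$ and the labels. There are at most $e^{\theta_jn}$ ways to choose which of its edges are links, and this choice determines the tiles. A tile with at most $R$ vertices has distinct colors, so its root is determined. A tile with $s>R$ vertices has at most $s\le e^{s(\log R)/R}$ possible roots. Hence
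\[
\log N_h(G)\ge\log W+(\nu-\kappa)\log n-\Big(\frac{\log R}{R}+\theta_j\Big)n-O(\log n).
\]
Compare this with \eqref{eq:len2}. Given $\epsilon>0$, choose $R$, then $B$, then $j$ large enough. We obtain $\ell_\sch(G)\le\log N_h(G)+\epsilon n+O(\log n)$, uniformly over all graphs with the given $\Delta$, $h$ and $d$. This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
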